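\documentclass[12pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{example}{Example}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\hh}{\hat h}
\newcommand{\dLB}{\delta_{\mathsf{LB}}}

\begin{document}
\title{Fog-Aided Wireless Networks with Coded Edge Caching: When Is the Cut-Set Latency Bound Tight?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fog radio access network is considered in which $M$ edge nodes, each with a cache and a fronthaul link, serve $K$ users over a constant wireless channel. Sengupta, Tandon and Simeone proved that its minimum normalized delivery time (NDT) is within a factor of $2$ of a cut-set bound. It is shown here that the cut-set bound equals the minimum NDT for all cache sizes and fronthaul rates if and only if $\min\{M,K\}\le2$. For all other networks, the factor $2$ is reduced to $7/5$. The factor tends to one as the total cache size grows, and the bound is exact once each edge node stores slightly more than half of the library. The results hold for serial and for pipelined transmission. Achievability rests on coded placements that do not depend on the channel. The new converse applies to arbitrary nonlinear codes and uses entropic sumset inequalities.
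\end{abstract}

\section{Introduction}
In a Fog Radio Access Network (F-RAN), edge nodes (ENs) obtain popular content from their own caches and from a cloud processor. Both resources let the ENs cooperate against interference, but caches are filled before the demands and the channel are known, and fronthaul transfer takes time. Sengupta, Tandon and Simeone \cite{STS} measured this trade-off by the normalized delivery time (NDT). They derived a cut-set lower bound $\dLB$ on the minimum NDT $\delta^*$, and policies showing that $\delta^*\le2\dLB$. Their model permits coding within each file, although their policies cache uncoded fragments. This paper asks how much of the gap is removed by coding, and whether all of it can be.

\begin{example}
Let $M=3$ ENs serve $K=2$ users without fronthaul. Write each file as a sequence of pairs of integers $(a,b)$, and let the ENs store $a$, $b$ and $-a-b$. Each EN then holds about half of the library. EN $m$ transmits its share of the file of user 1 divided by the channel gain $h_{2m}$, plus its share of the file of user 2 divided by $h_{1m}$. All interference cancels. Each user sees a generic combination of its own two integers and can decode both at high signal-to-noise ratio. The NDT is $1$, against $5/4$ for the policy of \cite{STS}. Larger networks leave more room: if $M=K$, each EN stores a fraction $\mu\to0$ of the library, and $\mu M\to\infty$, then the policy of \cite{STS} has an NDT tending to $2$, whereas we show that $\delta^*\to1$.
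\end{example}

\noindent\textbf{Related Work:} Maddah-Ali and Niesen \cite{MN} introduced the cache-aided interference channel and treated $M=K=3$. Xu, Tao and Liu \cite{XTL} and Girgis \emph{et al.} \cite{GENE} gave schemes with uncoded placement for general networks without fronthaul. The guarantee in \cite{GENE} is again a factor of $2$. That paper also shows that the standard uncoded placement does not reach the cut-set bound, and leaves open whether a better placement does. Zhang and Simeone \cite{ZS} obtained factors of $3/2$ (serial) and $2$ (pipelined), relative to the best policy with uncoded caching, uncoded fronthauling and one-shot linear precoding. Coded placement at the ENs was used for partially connected networks in \cite{RMNG}. To our knowledge, $2$ was the best factor known for the model of \cite{STS}.

Our policies borrow several ideas: asymptotic and real interference alignment \cite{CJ,Mot}, the polynomial coding of aligned network diagonalization \cite{SA}, matched channel states \cite{NGJV}, the product-shaped slot patterns of blind alignment \cite{GWJ}, and the separation of desired symbols by poles, as in cross-subspace alignment \cite{JSJ}. Additive combinatorics was used for interference-channel converses in \cite{EO,Gul}. The entropic sumset inequalities that we need are known \cite{Tao,GGMT}.

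\noindent\textbf{Main Contributions:}
\begin{itemize}
\item The cut-set bound is achieved for all cache sizes and fronthaul rates when $\min\{M,K\}\le2$. For every $M,K\ge3$, there is a cache size at which no code achieves it. This answers the question of \cite{GENE}.
\item For all parameters, $\delta^*\le\frac75\dLB$. If $\mu M>1$, then also $\delta^*\le\frac{\mu M}{\mu M-1}\dLB$.
\item For all $M$, $K$ and fronthaul rates, the minimum NDT is found exactly when $\mu$ is at least an explicit threshold, which never exceeds $(M+1)/(2M)$.
\item The same statements hold for pipelined transmission.
\end{itemize}
Section~\ref{sec:model} gives the model. Sections~\ref{sec:lb} and~\ref{sec:ub} contain the lower and upper bounds, which are compared in Section~\ref{sec:char}. Section~\ref{sec:pipe} treats pipelining, and Sections~\ref{sec:open} and~\ref{sec:conc} discuss open problems and conclude.

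\noindent\textbf{Notation:} We write $[a:b]=\{a,\dots,b\}$. The space of complex polynomials in $z$ of degree less than $n$ is $\bbC[z]_{<n}$. Algebraic independence is over $\bbQ$.

\section{System Model and Performance Metrics}\label{sec:model}
\subsection{System Model}
We use the model of \cite{STS}. There are $N\ge K$ independent uniform files $F_1,\dots,F_N$ of $L$ bits each. EN $m$ stores a function $S_{m,n}$ of each file $F_n$, with $H(S_{m,n})\le\mu L$. The placement may depend on the power $P$, but not on the demands or the channel. Each user then requests a file. The cloud, which knows all files, sends each EN at most $T_F\,r\log P$ bits. Next, EN $m$ maps its cache and fronthaul message to a codeword $X_m\in\bbC^{T_E}$ of average power at most $P$. User $k$ receives $\sum_mh_{km}X_m$ plus independent $\mathcal{CN}(0,1)$ noise. The matrix $\bH=(h_{km})$ is drawn from a density, stays constant during delivery, and is known to all nodes. The error probability must vanish as $L\to\infty$ for every demand vector.

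\subsection{Performance Metric: Normalized Delivery Time}
The fronthaul and edge NDTs $\delta_F$ and $\delta_E$ are the limits of $T_F\log P/L$ and $T_E\log P/L$ as $L\to\infty$ and then $P\to\infty$. The limits are taken at a fixed $\bH$, for almost every $\bH$; as in \cite{XTL}, the durations may depend on $\bH$. The minimum NDT $\delta^*(\mu,r)$ is the infimum of $\delta_F+\delta_E$. When $r=0$, we assume $\mu\ge1/M$.

\begin{Def}[\textit{Attainable triple}]
A triple $(\mu,\phi,\delta_E)$ is \emph{attainable} if, for every $\epsilon>0$, some policy uses fractional cache size at most $(1+\epsilon)\mu$ and at most $(1+\epsilon)\phi L$ fronthaul bits per EN, and has edge NDT at most $(1+\epsilon)\delta_E$.
\end{Def}
Attainability is preserved when a coordinate is increased and, by file splitting, under convex combinations. X-channel alignment and soft-transfer fronthauling \cite[Lemma~3, Prop.~3]{STS} attain, with no excess in cache size,
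\begin{equation}\label{eq:old}
\Big(\frac1M,\,0,\,\frac{M+K-1}{M}\Big)\qquad\text{and}\qquad\Big(0,\,\frac KM,\,\max\Big\{1,\frac KM\Big\}\Big).
\end{equation}
An attainable triple gives $\delta^*(\mu,r)\le\delta_E+\phi/r$, where $0/0=0$. The excess cache is removed by serving a vanishing part of each file with the second policy in \eqref{eq:old} if $r>0$, and with the first if $r=0$ and $\mu>1/M$. For $r=0$ and $\mu=1/M$, the first policy is itself optimal \cite[Prop.~5]{STS}.

\section{Lower Bounds on the Minimum NDT}\label{sec:lb}
Let $\cP$ be the set of triples with $\mu,\phi\ge0$, $\delta_E\ge1$ and
\begin{equation}\label{eq:cut}
\ell\,\delta_E+(M-\ell)\phi+(M-\ell)(K-\ell)\mu\ge K,\qquad\ell\in[0:\min\{M,K\}].
\end{equation}

\begin{prop}[\textit{Cut-Set Bound} {\cite[Prop.~1]{STS}}]
We have $\delta^*(\mu,r)\ge\dLB(\mu,r)$, where $\dLB(\mu,r)$ is the minimum of $\delta_F+\delta_E$ over $\delta_F\ge0$ and $(\mu,r\delta_F,\delta_E)\in\cP$.
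\end{prop}

The left side of \eqref{eq:cut} is convex in $\ell$, so a point that meets two consecutive constraints with equality satisfies all of them. Hence $\dLB(\cdot,0)$ interpolates linearly between the \emph{corners}
\begin{equation}\label{eq:corner}
\mu_\ell=\frac{K}{MK-\ell(\ell+1)},\qquad\delta_\ell=(M+K-2\ell-1)\mu_\ell,\qquad\ell\in[0:\min\{M,K\}-1],
\end{equation}
and equals $\max\{1,K/M\}$ from the last corner on. Corner $0$ is the first triple in \eqref{eq:old}. The next corner is in general out of reach.

\begin{prop}[\textit{The Cut-Set Bound Is Not Tight}]\label{prop:strict}
For all $M,K\ge3$,
\[
\delta^*\Big(\frac{K}{MK-2},0\Big)>\dLB\Big(\frac{K}{MK-2},0\Big)=\frac{K(M+K-3)}{MK-2}.
\]
\end{prop}
\begin{proof}
See Appendix~\ref{ap:strict}.
\end{proof}

The idea is that equality in two cut-set constraints confines the codewords to cosets of approximate additive groups. Comparing three pairs of users shows that these groups are multiples of a single group, which is nearly invariant under multiplication by the cross-ratios of the channel gains. A received signal then lies in one coset, which is too small to carry the requested file.

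\section{Upper Bounds on the Minimum NDT}\label{sec:ub}
We first reduce the construction of policies to linear algebra.

\begin{Def}[\textit{Linear design}]\label{def:design}
A linear design consists of a commutative $\bbC$-algebra $\bbA$, a matrix $\hat H\in\bbA^{K\times M}$ with rows $\hh_j$, and finite-dimensional $\bbC$-subspaces $U_k\subset\bbA^M$ (signals for user $k$), $V_j\subset\bbA$ (interference at user $j$) and $\Phi_m\subset\bbA$ (fronthaul to EN $m$), such that:
\begin{enumerate}
\item[(i)] after the rows and columns of $\hat H$ are scaled by suitable invertible elements, every nonzero polynomial with rational coefficients in its entries is invertible in $\bbA$;
\item[(ii)] $\hh_jU_k\subset V_j$ for $j\ne k$;
\item[(iii)] if $X\in U_k$ and $\hh_kX\in V_k$, then $X=0$.
\end{enumerate}
With $U_{k,m}$ the projection of $U_k$ on coordinate $m$, its costs are
\[
D=\sum_k\dim U_k,\quad c=\sum_{k,m}\dim\frac{U_{k,m}+\Phi_m}{\Phi_m},\quad f=\sum_m\dim\Phi_m,\quad v=\sum_j\dim V_j.
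\]
\end{Def}
We use two algebras. The first is the field $\bbC(z)$. The second consists of the functions on a finite set of \emph{slots}. There, (i) holds if the entries of $\hat H$ are algebraically independent within each slot, and different slots may be matched in any way. The spaces $V_j$ and $\Phi_m$ are zero unless specified.

\begin{lemma}[\textit{From Designs to Policies}]\label{lem:lift}
A linear design with $D>0$ makes $\big(\frac{c}{MD},\frac{Kf}{MD},1+\frac vD\big)$ attainable.
\end{lemma}
\begin{proof}
See Appendix~\ref{ap:lift}.
\end{proof}
Thus a design may depend freely on its own matrix $\hat H$, while the resulting placement does not depend on the true channel.

\subsection{Cache-Aided Policies}
\begin{lemma}[\textit{Coded Zero-Forcing}]\label{lem:zf}
For each integer $d\ge\max\{1,M-K+1\}$, the triple $\big(\frac{M-1+d}{Md},0,\frac{K+d-1}{M}\big)$ is attainable. If $M\ge K$, so is $\big(\frac1{M-K+1},0,1\big)$.
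\end{lemma}
\begin{proof}
Put $q=K+d-1-M$. Suppose first that $q=0$. Take slots $\sigma\in[1:d]^K$, and let row $j$ depend only on $\sigma_j$, with algebraically independent values. For each $k$ and each choice of $(\sigma_j)_{j\ne k}$, the other $K-1$ rows have a common kernel of dimension $d$. Send one vector $x$ from this kernel in all $d$ corresponding slots. It causes no interference, and user $k$ observes $d$ independent linear forms in $x$. Each EN needs one coordinate of $x$. This gives $(1/d,0,1)$, which proves both claims for $q=0$.

For $q\ge1$ we create $q$ virtual antennas. Let $\Omega$ be the set of $\tau\in[0:q]^M$ with at most one zero coordinate. A \emph{line in direction $m$} is obtained by fixing nonzero values of all coordinates other than $\tau_m$. There are $Mq^{M-1}$ lines and $(M+q)q^{M-1}$ points. Each line has one point with a zero coordinate, and this point lies on no other line. Take slots $(\sigma,\tau)\in[1:d]^K\times\Omega$, and let $\hat H_{jm}$ depend only on $(\sigma_j,\tau_m)$, with algebraically independent values. Let $V_j$ consist of the functions that sum to zero over every line, for every $\sigma$.

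The sum of a received signal over a line in direction $m$ is the output of a channel with $M+q=K+d-1$ inputs. These are the $q+1$ values of $X_m$ on the line and the line sums of the other $X_{m'}$. Each EN can set all of its virtual inputs independently: it chooses its values on the lines in its own direction, and adjusts the other line sums at their points with a zero coordinate. Apply the first construction to each line. For each vector $x$, EN $m$ needs at most $d$ symbols and every other EN needs one. Hence $c/D\le(M-1+d)/d$ and $1+v/D=(M+q)/M$.
\end{proof}

The next design is the one that helps for small caches. It aligns the interference of the users in pairs.

\begin{lemma}[\textit{Pairwise Alignment}]\label{lem:pair}
Let $M\ge3$, $K\ge2$ and $u=\frac{2(K-1)}{M+2K-4}$. Then $\big(\frac{1+u}{M},0,\frac{M+K-1}{M}-\frac u2\big)$ is attainable.
\end{lemma}
\begin{proof}
For each $j$, take an $M\times M$ matrix $B_j$ and numbers $z_{j,1},\dots,z_{j,M}$, with all entries algebraically independent. Take slots $\sigma\in[1:M]^K$. Let $\hh_j$ be row $\sigma_j$ of $B_j$, and let $Z_j=z_{j,\sigma_j}$. Then $Z_j\hh_j=\hh_jA_j$, where $A_j=B_j^{-1}\mathrm{diag}(z_{j,\cdot})B_j$. For $j\ne k$, the commutator $A_jA_k-A_kA_j$ is invertible. Indeed, $(A_j,A_k)$ is a generic pair, and a diagonal matrix with distinct entries has an invertible commutator with a cyclic shift.

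Split the functions of $\sigma_j$ as $E_j\oplus Q_j$. Here $E_j=\mathrm{span}\{1,Z_j\}$, and $Q_j$ consists of the functions vanishing at $\sigma_j=1,2$, so it has dimension $q=M-2$. For $J\subset[1:K]$, let $\bbA_J=\bigotimes_{j\in J}E_j\otimes\bigotimes_{j\notin J}Q_j$. Multiplication by a function of $\sigma_i$ affects only the $i$th factor and preserves $Q_i$. Let $V_i$ be the sum of the $\bbA_J$ with $|J|=2$ and $i\notin J$. Let $U_k$ consist of all $X=X^0+\sum_{j\ne k}X^j$ such that $X^0\in\bbA_{\{k\}}^M$ does not depend on $\sigma_k$, $X^j\in\bbA_{\{j,k\}}^M$, and
\begin{equation}\label{eq:cancel}
\hh_j(X^0+X^j)=0\qquad\text{for all }j\ne k.
\end{equation}
For $i\ne k$, we get $\hh_iX=\sum_{j\ne i,k}\hh_iX^j\in V_i$, which is (ii).

For (iii), let $\hh_kX\in V_k$. Among the factors other than the $k$th, $\hh_kX^0$ has no factor $E$, $\hh_kX^j$ has only $E_j$, and each summand of $V_k$ has two. So $\hh_kX^0$ and all $\hh_kX^j$ vanish. Since $B_k$ is invertible, $X^0=0$, and \eqref{eq:cancel} gives $\hh_jX^j=0$. Write $X^j=x_{00}+Z_jx_{10}+Z_kx_{01}+Z_jZ_kx_{11}$, with coefficients independent of $\sigma_j$ and $\sigma_k$. The equations $\hh_jX^j=\hh_kX^j=0$ say that $x_{0b}=-A_jx_{1b}$ and $x_{b0}=-A_kx_{b1}$ for $b=0,1$. Thus $A_jA_kx_{11}=x_{00}=A_kA_jx_{11}$. So $x_{11}=0$, and then $X^j=0$.

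Count dimensions in units of $q^{K-2}$. The term $X^0$ has $Mq$ and each $X^j$ has $4M$, while each equation in \eqref{eq:cancel} removes at most $2M$. After passing to a subspace, $\dim U_k=M(q+2K-2)$. Also, $\dim U_{k,m}\le q+4K-4$ and $\dim V_i=2(K-1)(K-2)$. Lemma~\ref{lem:lift} gives the claim.
\end{proof}

\begin{lemma}[\textit{Half of the Library}]\label{lem:half}
Let $M\ge2$. If $K=M$, then $\big(\frac12,0,1+\frac1{2(M-1)}\big)$ is attainable. If $K>M$, then $\big(\frac{M+1}{2M},0,\frac KM\big)$ is attainable.
\end{lemma}
\begin{proof}
Take $\bbA=\bbC(z)$ and algebraically independent constants $\gamma_{mk}$. Let $G_{mk}=1/(\gamma_{mk}+z)$ for $k<M$, and $G_{mM}=1$. The first $M$ rows of $\hat H$ form $G^{-1}$. If $K=M+1$, append the row $\hh_{M+1}=\sum_{k<M}\hh_k+z\hh_M$. Scaling the rows and columns by new independent constants makes the entries of $G$ and the coefficients of this relation algebraically independent, so (i) holds. We specify each signal $X$ by its outputs $Y_j=\hh_jX$ for $j\le M$; those not mentioned are zero. Let $V_j=\bbC$ for $j\ge M$.

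For user $k<M$, take $Y_k=a-zb$ and $Y_M=b$, with $a,b\in\bbC$. Then $Y_{M+1}=a$ and $X_m=(a+\gamma_{mk}b)/(\gamma_{mk}+z)$. So $\dim U_k=2$ and $\dim U_{k,m}=1$. For $K=M$, set $U_M=0$, which gives $D=2(M-1)$, $c=M(M-1)$ and $v=1$. For $K=M+1$, span $U_M$ by $Y_M=1/z$, for which $Y_{M+1}=1$. Span $U_{M+1}$ by $Y_M=1$, for which $Y_{M+1}=z$. Then $D=2M$, $c=M(M+1)$ and $v=2$. For larger $K$, split the files and serve every set of $M+1$ users in turn.
\end{proof}

\begin{lemma}[\textit{Two ENs}]\label{lem:M2}
If $M=2$ and $K\ge3$, then $\big(\frac{K}{2(K-1)},0,\frac K2\big)$ is attainable.
\end{lemma}
\begin{proof}
Take $\bbA=\bbC(z)$, algebraically independent $y_1,\dots,y_K$, and a quadratic factor $q_k$ of $z^K-y_k$ for each $k$. The pairs of polynomials $(a,b)$ of degree at most $K$ with $q_k\mid a-y_kb$ for all $k$ form a space of dimension at least $2$. It contains $(a_1,b_1)=(z^K,1)$. Pick an independent pair $(a_0,b_0)$. Put $(a_2,b_2)=(a_0,b_0)+\lambda(a_1,b_1)$, where $\lambda$ is transcendental over all coefficients so far.

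The polynomial $\Delta=a_1b_2-a_2b_1=z^Kb_0-a_0$ is nonzero, has degree at most $2K$, and is divisible by every $q_k$. So it is a constant multiple of $\prod_kq_k$. A common root of $a_2$ and $b_2$ would be a root of $\Delta$ at which $b_0=-\lambda$, which is impossible. Hence $a_m$ and $b_m$ are coprime for $m=1,2$. Define
\[
p_{km}=\frac{a_m-y_kb_m}{q_k},\qquad\hat H_{jm}=\prod_{k\ne j}p_{km}.
\]
Up to scaling, $\hat H_{jm}$ is $1/(a_m/b_m-y_j)$. Since $a_1/b_1,a_2/b_2,y_1,\dots,y_K$ are algebraically independent, (i) holds.

Let $V_j=\bbC[z]_{<(K-1)(K-2)}$. Consider $X_m=w_m/(p_{km}q_k)$ with $w_m\in\bbC[z]_{<K}$; these functions vanish at infinity. For $j\ne k$, the function $\hh_jX$ can have poles only at the two roots $\zeta$ of $q_k$. There $p_{im}(\zeta)=(y_k-y_i)b_m(\zeta)/q_i(\zeta)$ for $i\ne k$. So the single condition $\sum_mb_m(\zeta)^{K-2}w_m(\zeta)=0$ removes the pole at $\zeta$ for all $j\ne k$. We obtain a space $U_k$ of dimension $2K-2$ that satisfies (ii), with $\dim U_{k,m}\le K$.

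The minor of $\hat H$ in rows $i,j$ is a nonzero constant times $\prod_{k\ne i,j}p_{k1}p_{k2}q_k$. At any point, $a_m-y_kb_m$ vanishes for at most one $k$ for each $m$. Hence $\hat H$ has rank $2$ at every point of $\bbC$. If $\hat HX$ is polynomial, then $X$ has no poles, and so $X=0$. This proves (iii), and Lemma~\ref{lem:lift} applies.
\end{proof}

\subsection{Cache and Cloud-Aided Policies}
In the last design, one fronthaul symbol serves both users.

\begin{lemma}[\textit{Two Users}]\label{lem:K2}
If $K=2$ and $M\ge3$, then $\big(\frac{M-2}{M(M-1)},\frac{2}{M(M-1)},1\big)$ is attainable.
\end{lemma}
\begin{proof}
Take $\bbA=\bbC(z)$, $\hat H_{1m}=1/p_m$ and $\hat H_{2m}=1/q_m$, where $p_m,q_m$ have degree $M-2$ and algebraically independent coefficients. Let $a_1,\dots,a_M$ range over $\bbC[z]_{<M}$, subject to $\sum_ma_m=0$. Let $U_1$ consist of the vectors $(q_ma_m)_m$, and $U_2$ of the vectors $(p_ma_m)_m$. There is no interference. With $\Phi_m=p_mq_m\bbC[z]_{<2}$, we have $D=2M(M-1)$, $c=2M(M-2)$ and $f=2M$.

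It remains to check (iii), say for user 1. If $\sum_mq_ma_m/p_m=0$, then the poles force $a_m=p_ml_m$ with $\deg l_m\le1$. Hence $\sum_ml_m\cdot(p_m,q_m)=(0,0)$. This is a square linear system in the $2M$ coefficients of the $l_m$. It is generically nonsingular, because it is nonsingular for one choice of pairs $(p_m,q_m)$ of degree at most $M-2$. For even $M$, take $(z^i,0)$ and $(0,z^i)$ for $i=0,2,\dots,M-2$. For odd $M$, take $(1,0)$, $(0,z)$, $(z,1)$, and then $(z^i,0)$ and $(0,z^i)$ for odd $i\in[3:M-2]$.
\end{proof}

\section{Characterization of the Minimum NDT}\label{sec:char}
The following observation separates the fronthaul from the caches. Let $O=(0,K/M,K/M)$, which is attainable when $K\ge M$.

\begin{lemma}[\textit{Decomposition}]\label{lem:dec}
Let $(\mu,\phi,\delta_E)\in\cP$. If $\phi\ge K/M$, the point is attainable. Otherwise, it is a convex combination of $O$ and a point $(\mu',0,\delta')\in\cP$ with $\mu'\ge\mu$. If moreover $M>K$, then $O$ can be replaced by a point of $\cP$ with third coordinate $1$.
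\end{lemma}
\begin{proof}
Points of $\cP$ have $\delta_E\ge\max\{1,K/M\}$, so the first claim follows from \eqref{eq:old}. Otherwise, extend the segment from $O$ through the point until it meets $\phi=0$. Since $O$ meets every constraint \eqref{eq:cut} with equality, the whole segment satisfies \eqref{eq:cut}. The constraint $\ell=\min\{M,K\}$ gives $\delta'\ge1$. If $M>K$, then $O$ has third coordinate less than $1$, and we cut the segment where this coordinate equals $1$.
\end{proof}

\subsection{Exact Characterization}
Let $\mu^\circ$ equal $1/(M-K+1)$ if $M>K$, $1/2$ if $M=K$, and $(M+1)/(2M)$ if $M<K$.

\begin{prop}[\textit{Minimum NDT}]\label{prop:exact}
If $\min\{M,K\}\le2$, or if $\mu\ge\mu^\circ$, then $\delta^*(\mu,r)=\dLB(\mu,r)$ for every $r\ge0$.
\end{prop}
\begin{proof}
We show that the relevant points of $\cP$ are attainable. If $\min\{M,K\}=1$, this follows from \eqref{eq:old}. If $M=2\le K$, then by Lemma~\ref{lem:dec} only corners $0$ and $1$ are needed. Corner $1$ is given by Lemma~\ref{lem:M2}, or by Lemma~\ref{lem:zf} when $K=2$.

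If $K=2<M$, corner $1$ is given by Lemma~\ref{lem:zf}. We also need the face $\delta_E=1$ of $\cP$, which is described by $\mu+\phi/2\ge1/M$ and $\mu+\phi\ge1/(M-1)$. Its three vertices are corner $1$, the second triple in \eqref{eq:old}, and the triple of Lemma~\ref{lem:K2}.

Now let $\mu\ge\mu^\circ$. If $M>K$, Lemma~\ref{lem:zf} gives an NDT of $1$ without fronthaul. If $M\le K$, Lemma~\ref{lem:dec} reduces the claim to $\phi=0$. For $M<K$, Lemma~\ref{lem:half} meets the bound $K/M$. For $M=K$, the triple of Lemma~\ref{lem:half} and the triple $(1,0,1)$ both meet \eqref{eq:cut} with equality for $\ell=K-1$, and so does the segment between them.
\end{proof}

For example, for $M=K=3$ and $r=0$, the NDT $(3-\mu)/2$ is optimal for all $\mu\ge1/2$; the scheme of \cite{MN} achieves it for $\mu\ge2/3$. Propositions~\ref{prop:strict} and~\ref{prop:exact} together answer the question in the title.

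\begin{Cor}\label{cor:iff}
The equality $\delta^*(\mu,r)=\dLB(\mu,r)$ holds for all $\mu$ and $r$ if and only if $\min\{M,K\}\le2$.
\end{Cor}

\subsection{Approximate Characterization for a General F-RAN}
\begin{prop}[\textit{Multiplicative Gap}]\label{prop:gap}
For all $M$, $K$, $\mu$ and $r$,
\[
\dLB(\mu,r)\le\delta^*(\mu,r)\le\tfrac75\,\dLB(\mu,r).
\]
If $\mu M>1$, then also
\[
\delta^*(\mu,r)\le\max\Big\{1,\frac KM\Big\}+\frac1{\mu M-1}\le\frac{\mu M}{\mu M-1}\,\dLB(\mu,r).
\]
\end{prop}
\begin{proof}
Appendix~\ref{ap:gap} shows that $(\mu,\frac75\phi,\frac75\delta_E)$ is attainable whenever $(\mu,\phi,\delta_E)\in\cP$. This gives the first claim. For the second, apply Lemma~\ref{lem:zf} with the least admissible $d\ge(M-1)/(\mu M-1)$, and use $\dLB\ge\max\{1,K/M\}$.
\end{proof}

\section{Pipelined Fronthaul-Edge Transmission}\label{sec:pipe}
With pipelining, the ENs transmit while they are still receiving on the fronthaul. Let $\delta^*_{\mathsf P}$ be the minimum NDT in this model. By \cite[Cor.~4]{STS}, it is at least
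\[
\delta_{\mathsf{P,LB}}(\mu,r)=\min\{\delta:(\mu,r\delta,\delta)\in\cP\}.
\]
Block-Markov encoding \cite[Sec.~VI-B]{STS} turns an attainable triple into the pipelined NDT $\max\{\delta_E,\phi/r\}$. Our achievability proofs concern triples, and the two models coincide when $r=0$. We therefore obtain the following.

\begin{Cor}
Propositions~\ref{prop:strict}--\ref{prop:gap} and Corollary~\ref{cor:iff} hold with $\delta^*_{\mathsf P}$ and $\delta_{\mathsf{P,LB}}$ in place of $\delta^*$ and $\dLB$.
\end{Cor}

\section{Generalizations and Open Problems}\label{sec:open}
For $M,K\ge3$ and $\mu<\mu^\circ$, we do not determine the minimum NDT in general. Proposition~\ref{prop:strict} shows that a bound stronger than \eqref{eq:cut} is needed, but it gives no explicit margin. The worst-case ratio $\delta^*/\dLB$ lies in $(1,7/5]$, and we do not claim that $7/5$ is its value. Inter-file coding is excluded here, as in \cite{STS}. Finally, the policies rely on real interference alignment, so they need exact channel knowledge and say little about moderate signal-to-noise ratios.

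\section{Conclusions}\label{sec:conc}
Coding within files lets the ENs cooperate with much less cache than replication requires. It closes the gap to the cut-set bound for networks with two ENs or two users, and for large caches. It reduces the gap to $7/5$ in all other cases. With at least three ENs and three users, some gap necessarily remains.

\appendices
\section{Proof of Proposition~\ref{prop:strict}}\label{ap:strict}
Suppose that equality holds. Fix a channel with algebraically independent entries, and let user $k$ request $F_k$. There is then a sequence of codes of length $T$ with $L,P\to\infty$, vanishing error probability, and $T\log P/L\to\delta_1$. In particular, $T=o(L)$. We measure entropy in units of $L/(MK-2)$, so that $H(F_k)=MK-2$ and $H(S_{m,k})\le K$. The symbols $\approx$ and $\lesssim$ hide $o(1)$ terms. Put
\[
\eta=K(K-2),\qquad\iota=(K-1)(K-2).
\]

All random vectors in $\bbC^T$ below have finite support. The entropy of such a vector, or conditioning on it, refers to its coordinatewise rounding to Gaussian integers. A fixed linear combination of vectors, even if perturbed by bounded entries, is determined by them up to $O(T)$ bits. So the usual rules for linear relations hold up to $o(1)$. We use two standard inequalities \cite{Tao,GGMT}:
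\begin{align}
H(U-V)&\lesssim H(U+Z)+H(V+Z)-H(Z),\label{eq:ruzsa}\\
H(U+V)\lesssim H(U+V+Z)&\lesssim H(U+Z)+H(V+Z)-H(Z).\label{eq:kv}
\end{align}
In \eqref{eq:ruzsa}, $Z$ is independent of $(U,V)$, and the proof is $H(U+Z,V+Z)\gtrsim H(U-V)+H(U+Z\mid U,V)$. In \eqref{eq:kv}, all three vectors are independent, and the second inequality is $I(U;U+Z+V)\lesssim I(U;U+Z)$.

\subsection{Consequences of Equality}
Let $Y_j=\sum_mh_{jm}X_m$ be the noiseless output. The power constraint gives $H(Y_j)\lesssim K(M+K-3)$. Given the rounding of $Y_j$, the noisy output carries only $O(T)$ bits about the files. So Fano's inequality gives $H(F_j\mid Y_j)\approx0$, and hence $H(Y_j\mid F_j)\lesssim\iota$.

From now on, everything is conditioned on the unrequested files and on the caches of ENs $4,\dots,M$. We subtract the known contribution of these ENs from each $Y_j$. The requested files remain independent, and $H(F_k)\ge3K-2$. Any three of $X_1,X_2,X_3,Y_1,\dots,Y_K$ determine the others linearly, and hence determine all files up to $o(1)$. Below, $\{m,m',m''\}=\{1,2,3\}$, $S_m=(S_{m,k})_k$ and $Z_m=(S_{m'},S_{m''})$.

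The files are independent given $Z_m$, and $H(F_k\mid Z_m)\ge K-2$. Given $(F_j,Z_m)$, the vector $Y_j$ determines the other $K-1$ files, and it has entropy $\lesssim\iota$. Hence $H(F_k\mid Z_m)\approx K-2$ for all $k$. It follows that $H(S_{m',k},S_{m'',k})\gtrsim2K$. Since $X_m$ and $Z_m$ determine all files, we obtain
\begin{equation}\label{eq:a}
I(S_{m',k};S_{m'',k})\approx0,\qquad H(X_m\mid Z_m)\gtrsim\eta.
\end{equation}
Given $F_1,F_2,F_3$ and $Z_1$, the vector $Y_3$ determines the other $K-3$ files. Therefore
\begin{equation}\label{eq:c}
H(Y_3\mid F_1,F_2)\gtrsim H(F_3)+H(Y_3\mid F_1,F_2,F_3)\gtrsim3K-2+(K-3)(K-2)=\eta+4.
\end{equation}
We will contradict \eqref{eq:c}.

Fix distinct $i,j\in\{1,2,3\}$, and put $C=(F_i,F_j)$ and $C_m=(S_{m,i},S_{m,j})$. Counting the remaining cache contents gives $H(X_m\mid C)\le H(X_m\mid C_m)\le\eta$. On the other hand, $H(X_m,Y_i,Y_j\mid C)\gtrsim(K-2)(3K-2)=\eta+2\iota$. So all the upper bounds are tight, and
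\begin{equation}\label{eq:b}
H(X_m\mid C)\approx\eta,\qquad I(X_m;Y_i,Y_j\mid C)\approx0,\qquad I(Y_i;F_j,Y_j\mid F_i)\approx0.
\end{equation}
Let $g=(h_{i1},h_{i2},h_{i3})\times(h_{j1},h_{j2},h_{j3})$, and put $A_m=X_m/g_m$. Direct computation gives
\begin{equation}\label{eq:diff}
A_{m'}-A_{m''}=\pm\lambda_m\Big(\frac{Y_i}{h_{im}}-\frac{Y_j}{h_{jm}}\Big),\qquad\lambda_m=\frac{h_{im}h_{jm}}{g_{m'}g_{m''}}.
\end{equation}
By \eqref{eq:b} and \eqref{eq:diff}, $A_m-A_{m'}$ is nearly independent of $A_m$ given $C$. Together with \eqref{eq:a}, this yields
\begin{equation}\label{eq:triple}
H(A_m-A_{m'}\mid C)\lesssim H(A_{m'}\mid C)\lesssim\eta,\qquad H(A_m\mid A_{m'},C)\gtrsim\eta.
\end{equation}

\subsection{Approximate Cosets}
Let $\Theta$ be an auxiliary variable, on which all entropies in this subsection are conditioned. Let $R$ be a vector that is independent of everything else given $\Theta$, and let $R'$ be a further such copy. Assume that
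\begin{equation}\label{eq:ref}
H(R)\approx\eta,\qquad H(R+R')\lesssim\eta.
\end{equation}
Write $A\prec_WR$ if $H(A+R\mid W)\lesssim\eta$. Informally, $W$ determines a coset of $R$ containing $A$. This relation implies $H(A\mid W)\lesssim\eta$. It holds when $A$ is a function of $W$, and it persists when $W$ is enlarged. It also obeys three rules.

\emph{Rule 1: the vectors $A$ with $A\prec_WR$ form a group.} If $A,B\prec_WR$, then \eqref{eq:kv} and \eqref{eq:ref} give $H(A+R+R'\mid W)\lesssim\eta$. Now \eqref{eq:ruzsa}, with $U=A+R$, $V=B$ and $Z=R'$, gives $A-B\prec_WR$.

\emph{Rule 2: if $A\prec_WR$, $H(A\mid B,W)\gtrsim\eta$ and $H(A-B\mid W)\lesssim\eta$, then $B\prec_WR$.} Indeed,
\[
I(R;A-B+R\mid W)\lesssim I(R;A+R\mid B,W)\approx H(A+R\mid B,W)-H(A\mid B,W)\lesssim0.
\]
So $H(A-B+R\mid W)\lesssim\eta$, and Rule 1 applies.

\emph{Rule 3: if $A\prec_{W,E}R$, then $A\prec_WR$ under either of the following conditions: (a) $I(E;A\mid W)\approx0$; (b) $A\prec_{W,E'}R$ for some $E'$ with $I(E;E'\mid W)\approx0$.} It suffices to show that $I(E;A+R\mid W)\approx0$. Under (a), this is data processing. Under (b), the quantity is at most $I(E;E'\mid W)+H(A+R\mid W,E')-H(R)+o(1)\lesssim0$.

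\subsection{A Reference Vector for Each Pair of Users}
Keep $i,j$ fixed, and let $\omega$ denote all the files. Extend the probability space to a Markov chain
\[
\omega\ \to\ (A_1,C_1)\ \to\ (A_2',C_2')\ \to\ (A_1'',C_1''),
\]
in which each of the last two links has the joint law of $(A_1,C_1)$ and $(A_2,C_2)$. Put $\Gamma=(C_1'',C_2')$. Let $\Theta$ consist of $\Gamma$ and the rounding of $A_1''-A_2'$, and let $R$ have the law of $A_2'$ given $\Theta$. The pair $(A_m,C_m)$ is a function of $S_m$. So \eqref{eq:a} and data processing give
\begin{equation}\label{eq:theta}
I(\omega;A_2',\Theta)\approx0.
\end{equation}

The law of $(A_1,A_2)$ given $C$ depends only on $(C_1,C_2)$. Hence \eqref{eq:b} and \eqref{eq:triple} give
\begin{equation}\label{eq:small}
H(A_1-A_2\mid C_1,C_2)\lesssim\eta,\qquad H(A_1,A_2\mid C_1,C_2)\gtrsim2\eta.
\end{equation}
Thus $H(R\mid\Theta)\gtrsim\eta$, and $H(R\mid\Theta)\le H(A_2\mid C_2)\lesssim\eta$ as well.

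The second half of \eqref{eq:ref} follows by the entropic Balog--Szemer\'edi--Gowers argument of \cite[App.~A]{GGMT}, which we repeat. Let $(a_1,a_2)$ and $(b_1,b_2)$ be conditionally independent copies of $(A_1'',A_2')$ given $\Theta$. The vector $s=a_1+b_2$ differs from $b_1+a_2$ by bounded entries. By submodularity,
\[
H(s\mid\Gamma)\le H(s,a_1\mid\Gamma)+H(s,a_2\mid\Gamma)-H(s,a_1,a_2\mid\Gamma)\lesssim2\eta+2\eta-3\eta.
\]
Here we used $H(s,a_1,a_2\mid\Gamma)\gtrsim H(a_1,a_2\mid\Gamma)+H(b_2\mid\Theta)$. Since $a_2+b_2=s-(a_1-a_2)$, we get $H(R+R'\mid\Theta)\lesssim\eta$. This proves \eqref{eq:ref}.

In particular, $A_2'\prec_{C_1}R$. By \eqref{eq:theta}, $H(A_2'\mid A_1,C_1,\Theta)\gtrsim\eta$. By \eqref{eq:small}, $H(A_2'-A_1\mid C_1,\Theta)\lesssim\eta$. So Rule 2 gives $A_1\prec_{C_1}R$.

Carry out this construction for the three pairs $ij\in\{12,13,23\}$, independently given $\omega$, and condition from now on on all three variables $\Theta$. We mark the objects of a pair by the superscript $ij$ when needed. By \eqref{eq:theta}, the conditioning changes the entropies of functions of $\omega$ by $o(1)$. It also preserves \eqref{eq:ref} and the relation just proved. Rule 2 and \eqref{eq:triple} now give
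\begin{equation}\label{eq:all}
A_m\prec_CR,\qquad m=1,2,3.
\end{equation}

By Rule 1 and \eqref{eq:diff}, $\lambda_mY_i/h_{im}\prec_{C,Y_j}R$. By Rule 3(a) and \eqref{eq:b}, $\lambda_mY_i/h_{im}\prec_{F_i}R$. The difference $Y_i/h_{im}-X_m$ is a function of $Z_m$, so $\lambda_mX_m\prec_{Z_m,F_i}R$. The same holds with $j$ in place of $i$. Since $I(F_i;F_j\mid Z_m)\approx0$, Rule 3(b) yields
\begin{equation}\label{eq:priv}
H\big(X_m+R^{ij}/\lambda_m^{ij}\mid Z_m\big)\lesssim\eta\qquad\text{for all pairs $ij$ and all $m$.}
\end{equation}

\subsection{The Invariance Field}
For nonzero multiples $R_1,R_2$ of the reference vectors, write $R_1\sim R_2$ if $H(R_1+R_2)\lesssim\eta$ for independent copies. This is an equivalence relation by \eqref{eq:ref} and \eqref{eq:kv}, and it is invariant under common scaling. Put $R=R^{12}$ and
\[
\bbF=\{0\}\cup\{\theta\ne0:\theta R\sim R\}.
\]
The nonzero elements of $\bbF$ form a multiplicative group, and $\bbF$ is closed under subtraction by Rule 1. So $\bbF$ is a field. Moreover, if $A\prec_WR$ and $\theta\in\bbF$, then $\theta A\prec_WR$, by \eqref{eq:kv} with $Z=\theta R'$.

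Apply \eqref{eq:kv} with $Z=X_m$, conditionally on $Z_m$. By \eqref{eq:priv} and \eqref{eq:a}, we get $R^{ij}/\lambda_m^{ij}\sim R/\lambda_m^{12}$ for every $m$. Comparing $m=2$ with $m=3$ shows that the numbers $s_{ij}=-\lambda_2^{ij}/\lambda_3^{ij}$ have all their ratios in $\bbF$. With $u_j=h_{j1}/h_{j2}$ and $v_j=h_{j1}/h_{j3}$, the definition of $\lambda_m$ gives
\[
s_{ij}=\frac{v_i-v_j}{u_i-u_j},\qquad\text{and hence}\qquad\frac{u_1-u_2}{u_1-u_3}=\frac{s_{13}-s_{23}}{s_{12}-s_{23}}\in\bbF.
\]
The denominators are nonzero by algebraic independence. Exchanging ENs 1 and 2 gives the same conclusion for $1/u_j$ in place of $u_j$. The quotient of the two elements is $u_3/u_2$, which therefore lies in $\bbF$. By symmetry, $\bbF$ contains every cross-ratio $h_{im}h_{jm'}/(h_{im'}h_{jm})$ with indices at most $3$.

Finally, take the pair $12$ and write $Y_3=\sum_mh_{3m}g_mA_m$. Each $h_{3m}g_m$ is a difference of two products $h_{1\pi(1)}h_{2\pi(2)}h_{3\pi(3)}$, with $\pi$ a permutation. Divided by $h_{11}h_{22}h_{33}$, each such product is a product of cross-ratios. So $Y_3/(h_{11}h_{22}h_{33})$ is an $\bbF$-linear combination of $A_1,A_2,A_3$. By \eqref{eq:all} and Rule 1, $H(Y_3\mid F_1,F_2)\lesssim\eta$. This contradicts \eqref{eq:c}.\hfill$\square$

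\section{Proof of Lemma~\ref{lem:lift}}\label{ap:lift}
We use the following consequence of Kleinbock's theorem \cite[Thm.~1.1]{Kl}. Let $f_1,\dots,f_J$, with $J\ge2$, be rational functions on $\bbC^s$ that are linearly independent over $\mathbb R$. For almost every $x$ and every $\epsilon>0$, there is $C>0$ such that
\begin{equation}\label{eq:kl}
\Big|\sum_in_if_i(x)\Big|\ge C\,\|n\|_\infty^{-(J-2)/2-\epsilon}\qquad\text{for all nonzero }n\in\mathbb Z^J.
\end{equation}
(Apply the theorem to the ratios $f_i/f_1$.) Scaling rows and columns does not change the costs of a design, so we may assume that (i) holds without scaling. Then $\bbA$ is a vector space over the rational function field $\bbQ(h)$ in $MK$ variables, with $h_{jm}$ acting as $\hat H_{jm}$.

\emph{Integer coding.} Choose bases of all $U_k$, $V_j$ and $\Phi_m$, and extend the last to bases of the spaces $U_{k,m}+\Phi_m$. The maps $U_k\to U_{k,m}+\Phi_m$ and $\hh_j:U_k\to V_j$ have finitely many matrix entries. Let $\Lambda_n\subset\bbC$ be the additive group generated by the products of at most $n$ of these entries, including the empty product. It is free, of some rank $\nu_n$. The rank is the Hilbert function of a finitely generated $\bbQ$-algebra, so it is eventually polynomial in $n$. Hence $\nu_{n+1}/\nu_n\to1$.

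A symbol for user $k$ is a vector of $U_k$ with coordinates in $\Lambda_n$, each having integer coordinates in $[0:Q-1]$ in a fixed basis of $\Lambda_n$. Its images under the above maps have coordinates in $\Lambda_{n+1}$, described by integers of size $O(Q)$. EN $m$ caches the integers for the coordinates outside $\Phi_m$. The cloud sends it the integers for the coordinates in $\Phi_m$, summed over the users. So EN $m$ can form the $m$th entry of the total signal. User $j$ receives a combination, with integer coefficients of size $O(Q)$, of $\nu_n\dim U_j+\nu_{n+1}\dim V_j$ elements of $\bbA$. By (iii), these elements are linearly independent over $\bbQ$, and the coefficients reveal the user's symbol.

\emph{Symmetrization.} Take the direct sum of $K!M!$ copies of the design, one for each relabeling of the users and the ENs. This is again a vector space over $\bbQ(h)$. Every user plays every role equally often with every labeling of the ENs. So all files can be split and cached in the same way, whichever user requests them. Up to the common factor $K!M!$:
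\begin{itemize}
\item a symbol consists of $\nu_nD/K$ integers;
\item each EN caches $\nu_{n+1}c/(MK)$ integers per symbol;
\item each EN receives $\nu_{n+1}f/M$ integers from the cloud;
\item each user observes $(\nu_nD+\nu_{n+1}v)/K$ integers.
\end{itemize}
Let $J$ be the actual number of integers observed by each user. Nothing so far depends on $\bH$.

\emph{Transmission.} The finitely many basis elements in use span a $\bbQ(h)$-space with some basis $e_1,\dots,e_s$. Map $\sum_if_i(h)e_i$ to the number $\sum_if_i(\bH)\gamma_i$. This map commutes with the action of the channel. If each EN transmits the image of its signal in one channel use, then each user receives the image of its own combination. The images of a user's $J$ elements are rational functions of $(\bH,\gamma)$ with rational coefficients. They are independent over $\bbQ$, and hence over $\mathbb R$. By Fubini's theorem, we can fix $\gamma$ so that \eqref{eq:kl} holds at all users for almost every $\bH$.

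Scale the inputs by a constant times $\sqrt P/Q$ to meet the power constraint, and put $Q=\lfloor P^{1/(J+4\epsilon)}\rfloor$. The minimum distance at each user is at least a constant times $\sqrt P\,Q^{-J/2-\epsilon}$, which tends to infinity with $P$. Before placement, encode each file with an outer code over the symbol alphabet, of rate $1-\epsilon$ and relative distance $\epsilon/2$. Such codes exist for large $Q$ by the Gilbert--Varshamov bound. A symbol error requires the noise to reach half the minimum distance. So, for large $P$, the block error probability vanishes as $L\to\infty$, for any demands. Each integer takes $(1+o(1))\log Q$ bits as $P\to\infty$. Taking $n$ large and $\epsilon$ small gives the stated triple.\hfill$\square$

\section{Proof of Proposition~\ref{prop:gap}}\label{ap:gap}
Put $\rho=7/5$ and $\kappa=(K-1)/M$. We show that $(\mu,\rho\phi,\rho\delta_E)$ is attainable for every point of $\cP$. By the proof of Proposition~\ref{prop:exact}, we may assume that $M,K\ge3$.

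\subsection{Points Without Fronthaul}
By convexity, it suffices to treat the corners \eqref{eq:corner}. Write $t=M\mu_\ell$, $\delta=\delta_\ell$ and $n_\ell=MK-\ell(\ell+1)$. Then
\[
t-1=\frac{\ell(\ell+1)}{n_\ell},\qquad\delta-1=\frac{(K-\ell-1)(K-\ell)}{n_\ell},\qquad\kappa t=\frac{(K-1)K}{n_\ell}.
\]
Since $\sqrt{x(x+1)}$ is subadditive, $\sqrt{\delta-1}\ge\sqrt{\kappa t}-\sqrt{t-1}\ge0$. Hence
\[
\delta\ge(1+\kappa)t-2\sqrt{\kappa t(t-1)}.
\]
We also have $\delta\ge\max\{1,\kappa\}$. For $a,b>0$, write $a-b(t-1)=at-(a+b)(t-1)$. The inequality of arithmetic and geometric means then shows that $a-b(t-1)\le\rho\delta$ at every corner, provided that
\begin{equation}\label{eq:crit}
(a+b)\big(\rho(1+\kappa)-a\big)\ge\rho^2\kappa.
\end{equation}
We now describe attainable points by pairs $(t,\delta_E)$, where $t=M\mu$. The X-channel point is $(1,1+\kappa)$.

\emph{Case $\kappa\le2/3$.} Lemma~\ref{lem:zf} gives the point $(1/(1-\kappa),1)$. So we attain $\max\{1,\,1+\kappa-(1-\kappa)(t-1)\}$. For this line, \eqref{eq:crit} reads $\kappa\le20/29$, which holds.

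\emph{Case $\kappa>2/3$.} Put $w=2\kappa/(2\kappa+1)$, which is at most the number $u$ of Lemma~\ref{lem:pair}. For $1\le t\le1+w$, that lemma and file splitting attain $1+\kappa-(t-1)/2$. For this line, \eqref{eq:crit} reads $10\kappa^2-24\kappa+15\ge0$, which always holds. If $\kappa\ge7/4$, then the endpoint has
\[
\delta_E=\kappa+\frac{\kappa+1}{2\kappa+1}\le\rho\kappa,
\]
and this covers all larger $t$.

It remains to treat $2/3<\kappa<7/4$ and $t>1+w$. We claim that $(4,\kappa+1/3)$ is attainable. Let $n=\lfloor M/3\rfloor$. Then $d=n$ is admissible in Lemma~\ref{lem:zf}, since $M-K+1<M/3$. This choice proves the claim unless $M=3n+2$. In that case, mix $d=n$ and $d=n+1$ with weights $2n/(3n+1)$ and $(n+1)/(3n+1)$. This gives $t=4$ and an average $d$ of at most $M/3$, as required.

Since $\kappa+1/3\le\frac43\max\{1,\kappa\}$, the claim covers $t\ge4$. For $1+w\le t\le4$, consider the line through $(1+w,\,1+\kappa-w/2)$ with $b=1/8$, so that $a=1+\kappa-3w/8$. At $t=4$, its value is $\kappa+5/8-3w/8\ge\kappa+1/3$, because $w\le7/9$. Hence the line is attainable on this interval. Multiplied by $800(2\kappa+1)^2$, the difference of the two sides of \eqref{eq:crit} is
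\begin{align*}
&5(16\kappa^2+20\kappa+9)(16\kappa^2+39\kappa+8)-1568\kappa(2\kappa+1)^2\\
&\qquad=63-573x+2012x^2+3568x^3+1280x^4,\qquad x=\kappa-1.
\end{align*}
This is positive for $x\ge0$, since $573^2<4\cdot63\cdot2012$. It is positive for $-1/3\le x\le0$, since $2012+3568x>0$ there.

\subsection{Points With Fronthaul}
If $K/M\ge5/7$, then $\rho\,O$ is attainable by \eqref{eq:old}, and Lemma~\ref{lem:dec} completes the proof. Let $K/M<5/7$. By Lemma~\ref{lem:dec}, it suffices to treat points $(\mu,\phi,1)\in\cP$.

Deliver a fraction $\beta=\min\{1,\rho M\phi/K\}$ of each file by soft transfer. This uses fronthaul load at most $\rho\phi$, and we are done if $\beta=1$. Otherwise, \eqref{eq:cut} with $\ell=0$ gives $\mu/(1-\beta)\ge1/M$. So the rest of each file can be served by mixing the X-channel point with $(1/d,0,1)$, where $d=M-K+1$. The total edge NDT is at most $1+\kappa$, and also at most $\max\{1,\,2-\beta-d\mu\}$.

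If $\kappa\le2/5$, the first bound suffices. Otherwise, $s=\lceil2d/3\rceil$ is at most $K$, and \eqref{eq:cut} with $\ell=K-s$ gives $\phi/s+\mu\ge1/(d+s-1)$. Since $\beta\ge\frac{49}{25}\phi\ge d\phi/s$, we obtain
\[
\beta+d\mu\ge\frac{d}{d+s-1}\ge\frac35.
\]
The edge NDT is therefore at most $7/5$.\hfill$\square$

\end{document}
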